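\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Contact instantons and the flat Laplacian]{Contact instantons and the
flat Laplacian: a short proof of the a priori $C^k$ estimates and asymptotic
convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Oh and Wang on the system
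$$
\delbar^\pi w = 0, \quad d(w^*\lambda \circ j) = 0
$$
for maps from a Riemann surface into a closed contact triad $(M,\lambda,J)$.
Once $M$ is embedded in Euclidean space, the ordinary Laplacian of $w$ is a
quadratic expression in $dw$. A single induction then bounds the interior
integral of $|\nabla^k dw|^p$ by that of $|dw|^p+|dw|^{(k+1)p}$, for all $k$
and all $1<p<\infty$. This contains their $W^{2,2}$-estimate and strengthens
their higher estimates, because no derivative of $dw$ is left on the right hand
side. We also prove that $W^{1,4}$ weak solutions are smooth, and that along a
cylindrical end a solution with finite $\pi$-energy and bounded gradient
subconverges to a spiraling instanton. The proofs use no special connection,
Weitzenb\"ock formula or symplectization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $M$ be a closed manifold with a contact form $\lambda$. We write
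$\xi=\ker\lambda$ for the contact structure, $X_\lambda$ for the Reeb vector
field, $\phi^s$ for its flow, and $\pi: TM\to\xi$ for the projection along
$X_\lambda$. Choose a complex structure $J$ on $\xi$ compatible with
$d\lambda$, and put $JX_\lambda=0$. The triple $(M,\lambda,J)$ is known as a
\emph{contact triad}. Lengths on $M$ are measured with the triad metric
$d\lambda(\cdot,J\cdot)+\lambda\otimes\lambda$.

Let $(\dot\Sigma,j)$ be a Riemann surface, possibly punctured, with a K\"ahler
metric $h$. The derivative of a map $w:\dot\Sigma\to M$ splits orthogonally as
$$
dw=d^\pi w+w^*\lambda\otimes X_\lambda,\qquad d^\pi w:=\pi\, dw,
$$
and we put $\delbar^\pi w=\frac12(d^\pi w+J\,d^\pi w\circ j)$.

\begin{defn}[Contact Instanton \cite{OW1}]
A \emph{contact instanton} is a smooth solution $w:\dot\Sigma\to M$ of
\begin{equation}\label{eq:instanton}
\delbar^\pi w=0,\qquad d(w^*\lambda\circ j)=0.
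\end{equation}
A map of class $W^{1,4}_{\loc}$ is a \emph{weak solution} if the first equation
holds almost everywhere and the second holds in the sense of distributions.
\end{defn}

Oh and Wang \cite{OW1} established interior estimates of all orders for
\eqref{eq:instanton} and used them to describe solutions near a puncture. The
purpose of this article is to reach these results by a shorter route.

Fix any connection $\nabla$ on $TM$ that preserves the triad metric. The contact
triad connection used in \cite{OW1} is one such choice. We also write $\nabla$
for its pull-back by $w$ coupled with the Levi-Civita connection of $h$. The
notation $D_1\Subset D_2$ means that $\overline{D_1}$ is a compact subset of
$D_2$.

\begin{thm}[Regularity and A Priori Estimates]\label{thm:main}
Every weak solution of \eqref{eq:instanton} is smooth. Moreover, given domains
$D_1\Subset D_2$ in $\dot\Sigma$, an integer $k\geq0$ and $1<p<\infty$, every
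contact instanton on $D_2$ satisfies
\begin{equation}\label{eq:main}
\int_{D_1}|\nabla^k dw|^p\leq C\int_{D_2}\left(|dw|^p+|dw|^{(k+1)p}\right).
\end{equation}
The constant $C$ depends only on $k$, $p$, $D_1$, $D_2$, $h$, $\nabla$ and the
triad.
\end{thm}

The estimates of \cite[Theorems 1.6 and 1.7]{OW1} both follow by taking $p=2$.
Indeed \eqref{eq:main} gives
\begin{equation}\label{eq:W22}
\|dw\|^2_{W^{1,2}(D_1)}\leq C\|dw\|^2_{L^2(D_2)}+C\|dw\|^4_{L^4(D_2)}
\end{equation}
and, with $e=|d^\pi w|^2+|w^*\lambda|^2$,
$$
\int_{D_1}|\nabla^{k+1}dw|^2\leq\int_{D_2}\mathcal J_k,\qquad
\mathcal J_k=C\,(e+e^{k+2}).
$$
In \cite{OW1}, $\mathcal J_k$ is an unspecified polynomial of degree at most
$2k+4$, with nonnegative coefficients, in the norms of $d^\pi w$, $w^*\lambda$
and their first $k$ covariant derivatives. The polynomial above is of that type,
and it involves none of the derivatives. The pointwise estimates also become
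explicit.

\begin{cor}[$C^k$ Estimates]\label{cor:Ck}
In the setting of Theorem \ref{thm:main}, put
$\mathcal N=\|dw\|_{L^2(D_2)}+\|dw\|^2_{L^4(D_2)}$. Then
$$
\|\nabla^k dw\|_{C^0(D_1)}\leq C\left(\mathcal N+\mathcal N^{k+2}\right)
$$
with $C$ independent of $w$.
\end{cor}

We turn to the behavior at a puncture. Let $S^1=\R/\Z$, and give
$[0,\infty)\times S^1$ the flat metric and the complex coordinate $\tau+it$. The
\emph{$\pi$-energy}, the \emph{asymptotic action} and the \emph{asymptotic
charge} of a contact instanton on this half cylinder are
$$
E^\pi(w)=\frac12\int|d^\pi w|^2,\qquad
T=E^\pi(w)+\int_{\{0\}\times S^1}w^*\lambda,\qquad
Q=\int_{\{0\}\times S^1}w^*\lambda\circ j.
$$
An instanton with $d^\pi w=0$ is called \emph{massless}. The following is
\cite[Theorem 6.4]{OW1}, the precise form of Theorem 1.9 of that paper.

\begin{thm}[Subsequence Convergence]\label{thm:subsequence}
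Suppose that $w:[0,\infty)\times S^1\to M$ is a contact instanton with
$E^\pi(w)<\infty$ and $\|dw\|_{C^0}<\infty$. Every sequence $s_k\to\infty$ has a
subsequence along which $w(s_k+\tau,t)$ converges in
$C^\infty_{\loc}(\R\times S^1)$ to a massless instanton
$$
w_\infty(\tau,t)=\gamma(-Q\tau+Tt),\qquad \dot\gamma=X_\lambda(\gamma).
$$
If $T\neq0$, the Reeb trajectory $\gamma$ is closed and $|T|$ is a period of it.
\end{thm}

The introduction of \cite{OW1} adds that the convergence is exponential when
$Q=0$ and $T\neq0$. That assertion is not proved there, and it is false without
a further hypothesis, as is known from the work of Siefring \cite{Sie}.
Appendix \ref{appen:example} gives an explicit counterexample. Appendix
\ref{appen:exponential} proves the assertion when $\gamma$ is nondegenerate or
Morse--Bott. The results stated above do not depend on the appendices.

\medskip

We now compare our argument with the earlier ones. The proof in \cite{OW1}
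starts from the contact triad connection and a `fundamental equation' for
$d^\pi w$. It applies Weitzenb\"ock formulas to $d^\pi w$ and $w^*\lambda$
separately, and then to all their covariant derivatives. Oh and Yu \cite{OY},
who also treat Legendrian boundary conditions, keep this derivation of the
$W^{2,2}$-estimate. They obtain higher H\"older bounds by a bootstrap that
alternates between the two components of $dw$. (See also the survey \cite{OK}.)
We treat $dw$ as a whole, so none of these tensorial identities is needed, and
the $W^{2,2}$-estimate is no longer a separate step.

A third route is to lift $w$ locally to a pseudoholomorphic curve $u$ in the
symplectization \cite{Hof}. There one has the familiar identity
$$
\Delta u=J(u)_y\,u_x-J(u)_x\,u_y,
$$
which underlies the regularity theory in \cite[Appendix B]{MS} and
\cite[Appendix C]{RS}. Cant \cite[Section 2.1]{Cant} uses it in the
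symplectization to pass from a gradient bound to bounds on all derivatives.
This is the closest precedent for our method, and Lemma \ref{lem:laplace} is the
contact form of the same identity. Cant's argument assumes a $C^1$ bound, works
in charts of the target, and handles the low orders separately by Sobolev
product estimates. Its conclusion is boundedness rather than an inequality such
as \eqref{eq:main}. Embedding the target and bootstrapping in $L^p$ is likewise
standard for harmonic maps \cite{SU}.

The step that shortens the proof is Proposition \ref{prop:induction}. By stating
the inequality for all exponents at once, we obtain an induction with one
uniform step, which needs no gradient bound, smallness assumption, absorption or
Sobolev product estimate. Its only input is the textbook $L^p$-estimate for the
flat Laplacian, whereas the integral estimates of \cite{OW1} stay within $L^2$
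theory.

Theorem \ref{thm:subsequence} goes back to Hofer \cite{Hof} in the exact case.
We identify the limit by Liouville's theorem, as in \cite{Hof,OW1}. Since we do
this at the level of Lipschitz maps, uniform convergence requires no elliptic
estimate at all.

\section{Review of the interior estimate for the Laplacian}
\label{sec:review}

We write $\Delta=\del_x^2+\del_y^2$ on $\C$, and $\del^lv$ for the array of all
real partial derivatives of $v$ of order $l$. Throughout, $C$ denotes a constant
that may change from line to line. Apart from the Sobolev inequalities and
Weyl's lemma, the only result from the theory of partial differential equations
that we use is the following.

\begin{thm}[Calder\'on--Zygmund]\label{thm:CZ}
Let $1<p<\infty$, and let $U'\Subset U$ be discs in $\C$.
\begin{enumerate}
\item If $v$ and its distributional Laplacian lie in $L^p_{\loc}(U)$, then
$v\in W^{2,p}_{\loc}(U)$.
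\item There is $C=C(p,U',U)$ such that every smooth function $v$ on $U$
satisfies
\begin{equation}\label{eq:CZ}
\int_{U'}|\del^2v|^p\leq C\int_U\left(|\Delta v|^p+|\del v|^p\right).
\end{equation}
\end{enumerate}
\end{thm}

See \cite[Section B.3]{MS} or \cite[Theorems 9.9 and 9.11]{GT}. The estimate is
usually written with $|v|^p$ in place of $|\del v|^p$. To get \eqref{eq:CZ},
subtract from $v$ its mean over an intermediate disc and use the Poincar\'e
inequality.

\section{Calculation of the Laplacian of a contact instanton}
\label{sec:calculation}

Embed $M$ smoothly in some $\R^N$. As $M$ is compact, the Euclidean metric and
the triad metric are uniformly equivalent on $TM$. Extend $J$, $\pi$, $\lambda$
and $X_\lambda$ to smooth compactly supported functions on $\R^N$, with values
in matrices, covectors or vectors as appropriate. From now on $w$ is regarded as
an $\R^N$-valued function.

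In a holomorphic coordinate $z=x+iy$, write
$$
w^*\lambda=a\,dx+b\,dy,\qquad a=\lambda(w)\,w_x,\quad b=\lambda(w)\,w_y.
$$
The equation $\delbar^\pi w=0$ says that $\pi w_x=-Jw_y$ and $\pi w_y=Jw_x$.
Also $w^*\lambda\circ j=b\,dx-a\,dy$. Hence \eqref{eq:instanton} reads
\begin{equation}\label{eq:system}
w_x=-J(w)w_y+aX_\lambda(w),\qquad w_y=J(w)w_x+bX_\lambda(w),\qquad a_x+b_y=0.
\end{equation}
Add the $x$-derivative of the first equation to the $y$-derivative of the
second. All second derivatives on the right cancel, which gives the following
lemma.

\begin{lem}\label{lem:laplace}
Every weak solution satisfies, in the sense of distributions,
\begin{equation}\label{eq:laplace-explicit}
\Delta w=J(w)_y\,w_x-J(w)_x\,w_y+a\,X_\lambda(w)_x+b\,X_\lambda(w)_y.
\end{equation}
In particular
\begin{equation}\label{eq:laplace}
\Delta w=B(w)(\del w,\del w),
\end{equation}
where $B$ is a smooth compactly supported function on $\R^N$, independent of
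$w$, whose values are bilinear maps $\R^{2N}\times\R^{2N}\to\R^N$.
\end{lem}

\begin{proof}
Let $S$ be a smooth matrix-valued function of $z$, and $Y$ a smooth
vector-valued one. Since $w_{xy}=w_{yx}$ and $a_x+b_y=0$ as distributions,
$$
(-Sw_y+aY)_x+(Sw_x+bY)_y=S_y\,w_x-S_x\,w_y+a\,Y_x+b\,Y_y.
$$
The functions $\del w$, $a$, $b$ lie in $L^2_{\loc}$. So both sides, as
distributions, depend continuously on $S,Y\in W^{1,2}_{\loc}$, and by density
the identity holds for $S=J(w)$ and $Y=X_\lambda(w)$. Its left side is then
$\Delta w$ by \eqref{eq:system}, which proves \eqref{eq:laplace-explicit}. The
chain rule and the formulas for $a$ and $b$ give \eqref{eq:laplace}.
\end{proof}

\section{Regularity and a priori estimates}
\label{sec:estimates}

This section uses nothing about contact instantons beyond \eqref{eq:laplace}.

\subsection{Smoothness of weak solutions}

\begin{prop}\label{prop:smooth}
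Every weak solution of \eqref{eq:instanton} is smooth.
\end{prop}

\begin{proof}
Put $\mathcal W^l=\bigcap_{1<p<\infty}W^{l,p}_{\loc}$. Since
$\del w\in L^4_{\loc}$, equation \eqref{eq:laplace} gives
$\Delta w\in L^2_{\loc}$. Thus $w\in W^{2,2}_{\loc}$, and
$W^{2,2}_{\loc}\subset\mathcal W^1$ by the Sobolev embedding in dimension two.

Suppose $w\in\mathcal W^l$ with $l\geq1$. By the chain and product rules and
H\"older's inequality, $B(w)(\del w,\del w)\in\mathcal W^{l-1}$. Theorem
\ref{thm:CZ}(1), applied to $\del^{l-1}w$, gives $w\in\mathcal W^{l+1}$. So $w$
lies in every $\mathcal W^l$ and is smooth.
\end{proof}

\subsection{Local $W^{l,p}$-estimates}

If $i_1,\dots,i_r\geq1$ have sum $m$, then
\begin{equation}\label{eq:product}
|\del^{i_1}w|\cdots|\del^{i_r}w|\leq\max_\nu|\del^{i_\nu}w|^{m/i_\nu}.
\end{equation}
Indeed, with $\mu=\max_\nu|\del^{i_\nu}w|^{1/i_\nu}$, the $\nu$-th factor is at
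most $\mu^{i_\nu}$. We call $m$ the \emph{weight} of such a product of
derivatives.

\begin{prop}\label{prop:induction}
Let $l\geq1$ and $1<p<\infty$, and let $U'\Subset U$ be discs in $\C$. Every
contact instanton on $U$ satisfies
$$
\int_{U'}|\del^lw|^p\leq C\int_U\left(|\del w|^p+|\del w|^{lp}\right)
$$
with $C$ independent of $w$.
\end{prop}

\begin{proof}
We use induction on $l$, for all exponents and all pairs of discs at once. The
case $l=1$ is trivial. Let $l\geq2$, and differentiate \eqref{eq:laplace} $l-2$
times. Each resulting term on the right is a bounded function of $w$ times a
product of weight $l$. The product has at least two factors, so each factor has
order less than $l$. By \eqref{eq:product},
$$
|\Delta\,\del^{l-2}w|\leq C\sum_{i=1}^{l-1}|\del^iw|^{l/i}.
$$
Choose a disc $U''$ with $U'\Subset U''\Subset U$. Applying \eqref{eq:CZ} to the
components of $\del^{l-2}w$, we get
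$$
\int_{U'}|\del^lw|^p\leq
C\int_{U''}\Big(|\del^{l-1}w|^p+\sum_{i=1}^{l-1}|\del^iw|^{lp/i}\Big).
$$
The induction hypothesis, with order $l-1$ and exponent $p$ for the first term
and with order $i$ and exponent $lp/i$ for the others, bounds this by
$$
C\int_U\Big(|\del w|^p+|\del w|^{(l-1)p}
+\sum_{i=1}^{l-1}\big(|\del w|^{lp/i}+|\del w|^{lp}\big)\Big).
$$
Every exponent $q$ here lies in $[p,lp]$, so
$|\del w|^q\leq|\del w|^p+|\del w|^{lp}$.
\end{proof}

\subsection{Covariant and pointwise estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Smoothness is Proposition \ref{prop:smooth}. Cover $\overline{D_1}$ by finitely
many coordinate discs $U'$, each with a larger disc $U\Subset D_2$ whose closure
lies in the same chart. On $U$ the metric $h$ is uniformly equivalent to the
flat one. It suffices to prove \eqref{eq:main} for each pair $U'\Subset U$.

The difference between $\nabla$ and ordinary differentiation in $\R^N$ is a
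tensor on $M$. So for a vector field $Y$ along $w$ we have
$\nabla_xY=Y_x+\Gamma(w)(w_x,Y)$, and similarly for $y$, where $\Gamma$ is
smooth with values in bilinear maps. The connection of $h$ adds only terms of
order zero with smooth coefficients in $z$. Thus each covariant derivative
raises weights by at most one. The components of $\nabla^kdw$ are therefore sums
of products of weights $m\in\{1,\dots,k+1\}$, whose coefficients are fixed
smooth functions of $(z,w)\in\overline U\times M$. By \eqref{eq:product} and
Proposition \ref{prop:induction},
\begin{align*}
\int_{U'}|\nabla^kdw|^p
&\leq C\sum_{1\leq i\leq m\leq k+1}\int_{U'}|\del^iw|^{mp/i}\\
&\leq C\sum_{1\leq i\leq m\leq k+1}\int_U
\left(|\del w|^{mp/i}+|\del w|^{mp}\right).
\end{align*}
All exponents lie in $[p,(k+1)p]$, and \eqref{eq:main} follows.
\end{proof}

\begin{rem}
Suppose $h$ is cylindrical near the punctures. Then \eqref{eq:main} also holds
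for unbounded $D_1$ at positive distance from $\dot\Sigma\setminus D_2$. Along
the ends, use discs of fixed radii with bounded overlap and add the
inequalities.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:Ck}]
Since $\nabla$ is metric, $\big|d|\nabla^ldw|\big|\leq|\nabla^{l+1}dw|$ almost
everywhere. We may therefore apply the scalar Sobolev inequalities to
$|\nabla^ldw|$. Choose domains
$D_1\Subset D'\Subset D''\Subset D'''\Subset D_2$. By \eqref{eq:W22},
$$
\|dw\|_{L^q(D'')}\leq C\|dw\|_{W^{1,2}(D''')}\leq C\mathcal N
$$
for each $q<\infty$. Then \eqref{eq:main} with $p=4$ gives
$\|\nabla^ldw\|_{L^4(D')}\leq C(\mathcal N+\mathcal N^{l+1})$. Use this for
$l=k$ and $l=k+1$, together with the embedding $W^{1,4}\subset C^0$.
\end{proof}

\section{Asymptotic behavior at a puncture}
\label{sec:asymptotic}

Let $w$ be as in Theorem \ref{thm:subsequence}. Write
$w^*\lambda=a\,d\tau+b\,dt$, and put
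$$
\rho=\tfrac12|d^\pi w|^2=|\pi w_\tau|^2=|\pi w_t|^2,\qquad
E(s)=\int_{[s,\infty)\times S^1}\rho.
$$
Since $\pi w_t=Jw_\tau$, we have $b_\tau-a_t=d\lambda(w_\tau,w_t)=\rho$.
Together with $a_\tau+b_t=0$, this says
\begin{equation}\label{eq:ab}
(\del_\tau+i\del_t)(b+ia)=\rho,
\end{equation}
an identity also used in \cite{OW2,OY}. Integrating it over $[0,s]\times S^1$
and using the definitions of $T$ and $Q$, we find
\begin{equation}\label{eq:means}
\int_{S^1}a(s,t)\,dt=-Q,\qquad\int_{S^1}b(s,t)\,dt=T-E(s).
\end{equation}

The next lemma identifies the possible limits. By \eqref{eq:ab}, it applies in
particular to every massless instanton on $\R\times S^1$ with bounded gradient.

\begin{lem}\label{lem:massless}
Let $v:\R\times S^1\to M$ be Lipschitz, with
$dv=(a\,d\tau+b\,dt)\otimes X_\lambda$ almost everywhere and
$(\del_\tau+i\del_t)(b+ia)=0$ as distributions. Then $a$ and $b$ are constant,
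and $v(\tau,t)=\gamma(a\tau+bt)$ for a Reeb trajectory $\gamma$ with
$\gamma(b)=\gamma(0)$.
\end{lem}

\begin{proof}
Lift to the universal cover $\C$. The bounded function $b+ia$ is entire by
Weyl's lemma, and hence constant. The locally Lipschitz map
$(\tau,t)\mapsto\phi^{-a\tau-bt}(v(\tau,t))$ then has zero derivative almost
everywhere, so it is a constant $q\in M$. Put $\gamma(s)=\phi^s(q)$. The
equality $v(0,1)=v(0,0)$ gives $\gamma(b)=\gamma(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subsequence}]
The maps $w_k(\tau,t)=w(s_k+\tau,t)$ are uniformly Lipschitz and $M$ is compact.
So a subsequence converges locally uniformly to a Lipschitz map
$w_\infty:\R\times S^1\to M$. The derivatives $\del w_k$ are bounded, and
therefore converge to $\del w_\infty$ weakly in $L^2_{\loc}$. Since $\pi(w_k)$
and $\lambda(w_k)$ converge locally uniformly, $d^\pi w_k$ and $w_k^*\lambda$
converge weakly to $d^\pi w_\infty$ and
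$w_\infty^*\lambda=a_\infty\,d\tau+b_\infty\,dt$.

Finiteness of the $\pi$-energy gives $d^\pi w_k\to0$ in $L^2_{\loc}$. Hence
$d^\pi w_\infty=0$, and \eqref{eq:ab} passes to the limit as
$(\del_\tau+i\del_t)(b_\infty+ia_\infty)=0$. Lemma \ref{lem:massless} now
applies. Averaging \eqref{eq:means} over $s\in[s_k,s_k+1]$ shows that the
constants are $a_\infty=-Q$ and $b_\infty=T$. So $w_\infty$ has the stated form.

Finally, apply Proposition \ref{prop:induction} and the Sobolev embedding on
discs of fixed radii. The gradient bound gives
\begin{equation}\label{eq:bounded}
\sup_{[1,\infty)\times S^1}|\del^lw|<\infty\qquad\text{for every }l.
\end{equation}
By the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty_{\loc}$.
\end{proof}

\appendix

\section{An instanton with slow convergence}
\label{appen:example}

We show that the conditions $Q=0$ and $T\neq0$ do not force exponential
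convergence. As in Siefring's construction \cite{Sie}, the example is a lift of
a degenerate gradient trajectory.

Let $M=(\R/2\pi\Z)\times S^1\times S^1$ with coordinates $(x,y,\theta)$. Choose
a smooth positive function $R$ on $\R/2\pi\Z$ with $R(x)\cos x=1-x^4/8$ for
$|x|\leq1$. Put
$$
\lambda=\alpha\,d\theta+\beta\,dy,\qquad(\alpha,\beta)=R(x)(\cos x,\sin x).
$$
This is a contact form, because $\alpha\beta'-\alpha'\beta=R^2>0$. Its Reeb
field is $X_\lambda=R^{-2}(\beta'\del_\theta-\alpha'\del_y)$. The fields
$\del_x$ and $V=R^{-2}(\alpha\del_y-\beta\del_\theta)$ span $\xi$ and satisfy
$d\lambda(\del_x,V)=1$, so $J\del_x=V$ defines a compatible $J$. Note that
$\del_\theta=\alpha X_\lambda+\alpha'V$.

The function $x(\tau)=(1+\tau)^{-1/2}$ solves $\dot x=\alpha'(x)$. Hence
$w(\tau,t)=(x(\tau),0,t)$ satisfies $Jw_\tau=\alpha'V=\pi w_t$, and
$w^*\lambda\circ j=\alpha(x(\tau))\,d\tau$ is closed. So $w$ is a contact
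instanton with bounded gradient, $E^\pi(w)=1/8$, $Q=0$ and $T=1$. It converges
to the closed orbit $t\mapsto(0,0,t)$, but its distance from that orbit is
$(1+\tau)^{-1/2}$.

\section{Exponential convergence in the Morse--Bott case}
\label{appen:exponential}

Let $\gamma$ be a $T$-periodic Reeb orbit, and let $P$ be the connected
component containing $\gamma$ of the fixed point set of $\phi^T$. We say that
$\gamma$ is \emph{Morse--Bott} if $P$ is a submanifold and
$T_pP=\ker(d_p\phi^T-\id)$ for all $p\in P$. A nondegenerate orbit is
Morse--Bott, with $P$ its image.

\begin{thm}\label{thm:exponential}
In Theorem \ref{thm:subsequence}, suppose that $Q=0$, that $T\neq0$, and that
some limit orbit $\gamma$ is Morse--Bott. Then for each $l$ there are
$C,\delta>0$ such that
$$
\|w(\tau,t)-\gamma(Tt)\|_{C^l([s,s+1]\times S^1)}\leq Ce^{-\delta s}
\qquad\text{for all }s\geq1.
$$
\end{thm}

Results of this kind are due to Hofer--Wysocki--Zehnder \cite{HWZ} and Bourgeois
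\cite{Bou} in symplectizations, and to Oh--Wang \cite{OW2} for contact
instantons. We follow the well-known strategy of deducing decay from an
isoperimetric inequality; see \cite[Chapter 4]{MS}, and \cite{GV} for Morse--Bott
symplectizations. A similar use of the return map appears in \cite{Ish}.

\begin{lem}\label{lem:action}
Let $\gamma$ be Morse--Bott and $L>0$. There are $C,\e_0>0$ with the following
property. If a smooth loop $z:S^1\to M$ with action $A=\int z^*\lambda$
satisfies $|\dot z|\leq L$ and $\dist(z(0),P)+|A-T|<\e_0$, then
$$
|A-T|\leq C\int_{S^1}|\pi\dot z|^2\,dt.
$$
\end{lem}

\begin{proof}
Put $\e=\int|\pi\dot z|\,dt$, $q=z(0)$ and $\sigma(t)=\int_0^t\lambda(\dot z)$.
The path $\phi^{-\sigma(t)}(z(t))$ has velocity $d\phi^{-\sigma(t)}(\pi\dot z)$,
and $|\sigma|\leq L$ on $[0,1]$. Hence
\begin{equation}\label{eq:shadow}
|z(t)-\phi^{\sigma(t)}(q)|\leq C\e\qquad(0\leq t\leq1).
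\end{equation}
In particular $|\phi^A(q)-q|\leq C\e$.

Let $p\in P$ be a point nearest to $q$, so that $q=\exp_pv$ with $v\perp T_pP$
and $|v|<\e_0$. The map $(q,A)\mapsto\phi^A(q)-q$ vanishes at $(p,T)$, with
differential
$$
(v,c)\mapsto(d_p\phi^T-\id)v+cX_\lambda.
$$
The first summand lies in $\xi$ because $\phi^T$ preserves $\lambda$. So this
differential is injective on $(T_pP)^\perp\times\R$, uniformly over the compact
set $P$. For small $\e_0$, Taylor's formula gives
\begin{equation}\label{eq:closing}
|q-p|+|A-T|\leq C|\phi^A(q)-q|\leq C\e.
\end{equation}

The smooth loop $z_0(t)=\phi^{\sigma(t)+(T-A)t}(p)$ is tangent to $X_\lambda$
and has action $T$. The difference $u=z-z_0$ satisfies
$$
\dot u=\pi\dot z+\dot\sigma\,\big(X_\lambda(z)-X_\lambda(z_0)\big)
+(A-T)X_\lambda(z_0).
$$
By \eqref{eq:shadow} and \eqref{eq:closing},
$\sup|u|+\int|\dot u|\,dt\leq C\e$. Choose the extension of $\lambda$ to $\R^N$
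so that near $M$ it is the pull-back under a retraction onto $M$. Then
$d\lambda_{z_0}(u,\dot z_0)=0$, and Stokes' formula gives
$$
|A-T|=\Big|\int_0^1\!\!\int_{S^1}d\lambda_{z_0+ru}(u,\dot z_0+r\dot u)\,dt\,dr\Big|
\leq C\int_{S^1}|u|\,(|u|+|\dot u|)\,dt\leq C\e^2.
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponential}]
We use the notation of Section \ref{sec:asymptotic}, and allow constants to
depend on $w$. The set $\bigcap_s\overline{w([s,\infty)\times S^1)}$ is
connected and contains $\gamma$. By Theorem \ref{thm:subsequence} it consists of
fixed points of $\phi^T$, so it lies in $P$. In view of \eqref{eq:means}, Lemma
\ref{lem:action} applies to $w(s,\cdot)$ for large $s$ and gives
$E(s)\leq-CE'(s)$. Thus $E$ decays exponentially. By \eqref{eq:bounded} the
nonnegative function $\rho$ is bounded and Lipschitz for $\tau\geq1$, so
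$\rho(\tau,t)^3\leq CE(\tau)$ there. Hence $\rho\leq Ce^{-\delta\tau}$ for some
$\delta\in(0,1)$.

Next put $F(\tau)=\int_{S^1}a^2\,dt$. Equation \eqref{eq:ab} gives
$\Delta a=-\rho_t$, and $a(\tau,\cdot)$ has mean zero because $Q=0$. Integration
by parts and Wirtinger's inequality yield
$$
F''\geq2\int a\,a_{\tau\tau}\,dt=2\int(a_t^2+a_t\rho)\,dt
\geq\int(a_t^2-\rho^2)\,dt\geq F-Ce^{-\delta\tau}.
$$
For large $K$, the function $G=F-Ke^{-\delta\tau}$ therefore satisfies
$G''\geq G$ on $[1,\infty)$ and $G(1)\leq0$. It tends to $0$ at infinity by
Theorem \ref{thm:subsequence}. It cannot have a positive interior maximum, so
$G\leq0$.

It follows that $\int_{S^1}|w_\tau|^2\,dt=F+\int_{S^1}\rho\,dt$ decays
exponentially. Integrating in $\tau$, we see that $w(\tau,\cdot)$ converges
exponentially in $L^2(S^1,\R^N)$, necessarily to $\gamma(T\,\cdot)$. Finally,
apply the interpolation inequality
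$\|u\|^2_{W^{m,2}}\leq C\|u\|_{L^2}\|u\|_{W^{2m,2}}$ on $[s,s+1]\times S^1$ to
$u=w-\gamma(Tt)$, with $m=l+2$. The claim follows from \eqref{eq:bounded} and
the Sobolev embedding.
\end{proof}

\end{document}
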